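\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\St}{St}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}

\title{\bf Finite extensions of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finite extensions of a Coxeter group $W$ are known to be CAT(0) groups
when $W$ has no irreducible affine parabolic subgroup of rank at least
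$3$. We remove this hypothesis: every group containing a finitely
generated Coxeter group as a normal subgroup of finite index acts
properly and cocompactly on a CAT(0) space. This solves the Nielsen
realisation problem in CAT(0) spaces for all Coxeter groups of finite
rank.
\end{abstract}

\maketitle

\section{Introduction}

An action of a group on a metric space is \emph{geometric} if it is
isometric, proper and cocompact. A \emph{CAT(0) group} is a group which
acts geometrically on a proper CAT(0) space. By a \emph{finite
extension} of a group $W$ we mean a group containing $W$ as a normal
subgroup of finite index. Our Coxeter groups are always finitely
generated.

Whether the class of CAT(0) groups is closed under finite extensions is
a well-known question. A Coxeter system $(W,S)$ provides a natural test
case. By Moussong \cite{Mo}, the group $W$ acts geometrically on a
CAT(0) space, the Davis complex. However, this complex depends on $S$.
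An automorphism of $W$, even one of finite order, need not preserve the
conjugacy class of $S$, nor the set of reflections. So a finite
extension of $W$ has no natural action on the Davis complex.

Call $T\subseteq S$ \emph{affine} if it is irreducible, of affine type
and of cardinality at least $3$. Niblo and Reeves \cite{NR} constructed
a proper action of $W$ on a CAT(0) cube complex, and this action is
cocompact if and only if $S$ has no affine subset
(Caprace--M\"uhlherr \cite{CM}). In that case, the results of Fioravanti
\cite{Fi} and of Fioravanti--Levcovitz--Sageev \cite{FLS} imply that all
finite extensions of $W$ act geometrically on CAT(0) cube complexes (see
Remark 1 below). This conclusion is false in general: the Coxeter group
of type $\widetilde A_2$ has no such action (Hagen \cite{Hag}).

Our purpose is to treat all Coxeter groups. We keep the cube complexes,
give up their cocompactness, and cut away the parts which lie far from
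an orbit. For the complex of Niblo and Reeves, the outcome is as
follows.

\begin{thm}\label{thm1}
Let $(W,S)$ be a Coxeter system. Then $W$ acts cocompactly on a
non-empty closed subspace of its Niblo--Reeves complex which is convex
for the CAT(0) metric.
\end{thm}

\noindent
A finite extension $G$ of $W$ determines finitely many Coxeter
generating sets of $W$ up to conjugacy. The walls of all these sets
together define a cube complex on which $G$ acts. We show that a vertex
can only be far from an orbit because of some affine subset $T$. Near
such a vertex the complex is a product, and this makes the distance to a
flat associated with $T$ a convex function wherever it is large. We are
thus led to our main result.

\begin{thm}\label{thm2}
Every finite extension $G$ of a Coxeter group is a CAT(0) group. More
precisely, $G$ acts properly on a locally finite CAT(0) cube complex of
finite dimension, and it acts cocompactly on the closed convex hull of
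an orbit.
\end{thm}

\noindent
In particular, $G$ has solvable conjugacy problem and finitely many
conjugacy classes of finite subgroups \cite[III.$\Gamma$.1]{BH}. We also
obtain Nielsen realisation.

\begin{cor}\label{nielsen}
Let $W$ be a Coxeter group and let $A\leq\Aut(W)$ be the preimage of a
finite subgroup of $\Out(W)$. Then $W$ and $A$ act geometrically on a
common proper CAT(0) space $X$, in such a way that
$a(wp)=a(w)\,a(p)$ for all $a\in A$, $w\in W$ and $p\in X$.
\end{cor}

\subsection*{Remarks}

\noindent
{\bf 1.} Cunningham, Eisenberg, Piggott and Ruane \cite{CEPR} proved
that certain split cyclic extensions of right-angled Coxeter groups are
CAT(0). Fioravanti \cite{Fi} obtained Nielsen realisation for
right-angled Coxeter groups, by showing that a cocompact cubulation
passes to those finite extensions which preserve its coarse median
structure. By \cite[Section 6]{FLS}, all automorphisms of $W$ preserve
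this structure when the Niblo--Reeves complex is cocompact. As in
\cite{Fi}, we combine the translates of one cubulation, and as in
\cite{FLS}, we compare them by means of the structure of involutions.

\noindent
{\bf 2.} Truncating a cube complex to a convex cocompact subspace is an
idea used by Hruska and Wise \cite[Section 9]{HW} for groups which are
hyperbolic relative to virtually abelian subgroups. In a general Coxeter
group, affine parabolic subgroups can have large centralisers, and no
relative hyperbolicity is available. Propositions \ref{psiprop} and
\ref{deepprop} take its place.

\noindent
{\bf 3.} We need no description of $\Aut(W)$; in particular we do not
use the recent proof of the twist conjecture \cite{Fi2}. We do use that
$W$ is normal in $G$, and we make no claim about groups containing $W$
as a non-normal subgroup of finite index.

\smallskip
\noindent
Section \ref{sec2} contains the background on roots and cube complexes.
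Section \ref{sec3} gives two finiteness results about affine subsets,
and Section \ref{sec4} compares the walls of different Coxeter
generating sets. The cube complex of $G$ is built in Section \ref{sec5}
and truncated in Section \ref{sec6}. The results stated above are
deduced in Section \ref{sec7}.

\section{Preliminaries}\label{sec2}

The expression `almost all' means `all but finitely many'.

\subsection{Roots and half-spaces}

Our general references are \cite{Hu} and \cite[Section 2]{Ca}. Let
$(W,S)$ be a Coxeter system. Let $V$ be its geometric representation,
with basis $(\alpha_s)_{s\in S}$ and invariant form
$B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. We write
$\Phi=\Phi^+\sqcup\Phi^-$ for the root system and $r_\alpha$ for the
reflection in $\alpha\in\Phi$. The \emph{height} $\hgt(v)$ of $v\in V$
is the sum of its coefficients. The support of a root is connected in
the Coxeter diagram. For $T\subseteq S$, the root system $\Phi_T$ of
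$W_T:=\langle T\rangle$ consists of the roots supported on $T$.

The \emph{half-space} of $\alpha\in\Phi$ is
$$h(\alpha):=\{w\in W\mid w^{-1}\alpha\in\Phi^-\}.$$
It spans a connected subgraph of the Cayley graph, and it contains $1$
if and only if $\alpha$ is negative. We have $wh(\alpha)=h(w\alpha)$ and
$h(-\alpha)=W\setminus h(\alpha)$. The pair $\pm\alpha$ is called a
\emph{wall}. The number of walls separating $v$ from $w$ is the length
$\ell(v^{-1}w)$, and the only wall separating $w$ from $ws$ is
$\pm w\alpha_s$. If $\alpha\in\Phi^+$, then $h(\alpha)$ meets $W_T$ if
and only if $\alpha\in\Phi_T$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[a)] Two roots satisfy $B(\alpha,\beta)\geq1$ if and only if one of
$h(\alpha)$, $h(\beta)$ contains the other.
\item[b)] The non-zero coefficients of a positive root are at least $1$.
Only finitely many positive roots have height below a given bound.
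\item[c)] Every involution of $W$ is a product of reflections in
pairwise orthogonal roots.
\end{itemize}
\end{lemma}

\begin{proof}
For a), see \cite[Section 2.3]{Ca}, and for c), see \cite{De}. Consider
the number $1$ and the numbers $\sin(k\pi/m)/\sin(\pi/m)$, where
$m=m_{st}$ is finite and $0<k<m$. They form a finite subset of
$[1,\infty)$. The induction in the proof of \cite[Theorem 5.4]{Hu} shows
that each non-zero coefficient of a positive root is a sum of products
of these numbers. This gives b).
\end{proof}

\subsection{Spaces with walls}

Let $\Theta$ be a set with a fixed-point-free involution
$\beta\mapsto-\beta$. Let $(H(\beta))_{\beta\in\Theta}$ be pairwise
distinct non-empty subsets of a set $\Lambda$, with
$H(-\beta)=\Lambda\setminus H(\beta)$. Suppose that any two points of
$\Lambda$ are separated by finitely many of the walls $\pm\beta$. Two
walls $\pm\alpha$, $\pm\beta$ \emph{cross} if the four sets
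$H(\pm\alpha)\cap H(\pm\beta)$ are non-empty.

An \emph{orientation} is a subset $x\subseteq\Theta$ which contains
exactly one element of each wall and satisfies
$H(\alpha)\cap H(\beta)\neq\emptyset$ for all $\alpha,\beta\in x$. A
point $\lambda\in\Lambda$ defines the orientation
$\{\beta\mid\lambda\in H(\beta)\}$. A \emph{vertex} is an orientation
which differs from one of these in finitely many walls. Two vertices are
joined by an edge if they differ in exactly one wall, which is then said
to be \emph{adjacent} to both of them.

\begin{theorem}[\cite{Sa,Ni,CN}]\label{dual}
This graph is the $1$-skeleton of a CAT(0) cube complex, the \emph{dual
complex}, whose hyperplanes correspond to the walls. The graph distance
of two vertices is the number of walls in which they differ. A finite
set of walls adjacent to a vertex $x$ spans a cube at $x$ if and only if
its members cross pairwise. The dimension is the supremum of the
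cardinalities of sets of pairwise crossing walls.
\end{theorem}

\noindent
If the dimension is finite, then the CAT(0) metric is complete, and on
vertices it is bi-Lipschitz equivalent to the graph metric.

Let $\cH$ be a set of walls adjacent to a vertex $x$. We denote by
$\St(x,\cH)$ the union of the cubes at $x$ spanned by subsets of $\cH$.
Two walls adjacent to $x$ which separate $x$ from a common vertex must
cross. Hence $\St(x,\cH)$ is the subcomplex spanned by the vertices
which agree with $x$ outside $\cH$. It is therefore combinatorially
convex, and so convex for the CAT(0) metric \cite{Hgl}.

\subsection{Parallel walls}

The \emph{Niblo--Reeves complex} of $(W,S)$ is dual to the family
$(h(\alpha))_{\alpha\in\Phi}$. For $\alpha,\beta\in\Phi^+$, we say that
$\beta$ \emph{dominates} $\alpha$ if $h(\beta)\subseteq h(\alpha)$.

\begin{theorem}\label{finite}
\begin{itemize}
\item[a)] {\rm(\cite{NR})} The Niblo--Reeves complex is locally finite
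and of finite dimension.
\item[b)] {\rm(\cite{BrH,Fu})} For each $m$, the set $F_m$ of positive
roots which dominate at most $m$ positive roots is finite.
\end{itemize}
\end{theorem}

\noindent
From now on, $d$ is the left-invariant word metric on $W$ given by some
finite generating set containing $S$. The distance between two subsets
is the least distance between their points.

\begin{cor}\label{sepone}
Let $D\geq0$. For almost all $\gamma\in\Phi^+$, there is
$\alpha\in\Phi^+$ with $d(1,h(\alpha))>D$ and
$d(h(-\alpha),h(\gamma))>D$.
\end{cor}

\begin{proof}
The half-spaces of the roots dominated by $\gamma$ all contain
$h(\gamma)$ and all miss $1$. So any two of them are nested or have
crossing walls. Fix $k$. By Theorem \ref{finite} and Ramsey's theorem,
almost every $\gamma$ dominates $2k+1$ roots whose half-spaces form a
chain. Let $\alpha$ be the middle one. At least $k$ walls separate $1$
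from $h(\alpha)$, and at least $k$ walls separate $h(-\alpha)$ from
$h(\gamma)$. Since $d$ is bi-Lipschitz equivalent to the word metric of
$S$, it suffices to take $k$ large.
\end{proof}

\section{Roots and affine subsets}\label{sec3}

In this section we work with a single Coxeter system $(W,S)$.

An irreducible subset $T$ with $|T|\geq3$ is affine exactly when $B$ is
positive semi-definite and degenerate on the span $V_T$ of $\Phi_T$. In
that case the radical is spanned by a vector $\delta_T$ whose
coefficients on $T$ are positive, and $W_T$ acts on
$V_T/\mathbb{R}\delta_T$ through a finite group. The translations form a
normal free abelian subgroup $Z_T$ of finite index in $W_T$, which is
centralised by no reflection of $W_T$ (see \cite[Section 6.5]{Hu}).

\subsection{Roots which dominate no simple root}

We put
$$\Psi:=\{\beta\in\Phi^+\mid B(\beta,\alpha_s)<1\text{ for all }s\in S\}.$$
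The next proof uses limits of normalised roots, which are studied
systematically in \cite{HLR}.

\begin{prop}\label{psiprop}
Almost every element of $\Psi$ lies in $\Phi_T$ for some affine subset
$T$ of $S$.
\end{prop}

\begin{proof}
Suppose that $(\beta_k)$ is a sequence of distinct elements of $\Psi$
lying in no such $\Phi_T$. By Lemma \ref{basic} b), their heights tend
to infinity. We may assume that $\beta_k/\hgt(\beta_k)$ converges to a
vector $\xi=\sum\xi_s\alpha_s$, of height $1$ and with all
$\xi_s\geq0$. Let $U$ be its support. In the limit we get
$B(\xi,\xi)=0$ and $B(\xi,\alpha_s)\leq0$ for all $s\in S$. Hence
$B(\xi,\alpha_s)=0$ for $s\in U$.

Choose $\varepsilon>0$ such that each $B(\xi,\alpha_s)$ is zero or at
most $-\varepsilon$, and choose $\theta\in(0,1)$ with
$\theta<(1-\theta)\varepsilon$. For large $k$ we have
$$\beta_k/\hgt(\beta_k)=(1-\theta)\xi+\eta,$$
where $\eta$ has non-negative coefficients and height $\theta$. In
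particular, the support of $\beta_k$ contains $U$. Assume that it is
larger than $U$. Being connected, it then contains some $s\notin U$
joined to $U$ in the diagram, and Lemma \ref{basic} b) gives
$B(\beta_k,\xi)\leq-\varepsilon$. As $\beta_k\in\Psi$, we also have
$B(\beta_k,\eta)\leq\theta$. Therefore
$$0<B(\beta_k,\beta_k)/\hgt(\beta_k)\leq-(1-\theta)\varepsilon+\theta<0,$$
which is absurd.

So $U$ is the support of $\beta_k$, and it is irreducible. For
$v=\sum_{s\in U}y_s\xi_s\alpha_s$ we have
$$B(v,v)=-\frac12\sum_{s\neq t\in U}B(\alpha_s,\alpha_t)\,\xi_s\xi_t\,(y_s-y_t)^2\geq0 .$$
Thus $U$ is affine or of type $\widetilde A_1$. The first case is
excluded by the choice of $\beta_k$. In the second, every root of
$\Phi_U^+$ has inner product $1$ with a simple root, so
$\beta_k\notin\Psi$. This contradiction proves the proposition.
\end{proof}

\subsection{Walls close to a large affine configuration}

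In this subsection $T$ is affine and $\delta:=\delta_T$.

\begin{lemma}\label{deltalem}
There is $\varepsilon>0$ such that, for each $\gamma\in\Phi^+$, either
$r_\gamma$ normalises $Z_T$ or $B(\gamma,\delta)\leq-\varepsilon$.
\end{lemma}

\begin{proof}
The number $B(\alpha_s,\delta)$ is negative if $s\notin T$ is joined to
$T$, and zero otherwise. If the support of $\gamma$ contains such an
$s$, we conclude by Lemma \ref{basic} b). If not, this connected support
is contained in $T$ or commutes with $T$. Then $r_\gamma$ lies in $W_T$
or centralises it.
\end{proof}

\begin{prop}\label{farprop}
Let $D\geq0$. Almost all $\beta\in\Phi_T^+$ have the following property.
If $\gamma\in\Phi^+$ satisfies $d(h(\gamma),h(\eta))\leq D$ for every
$\eta$ in
$$E_\beta:=\{\beta\}\cup\{-\alpha_t\mid t\in T\},$$
then $r_\gamma$ normalises $Z_T$.
\end{prop}

\begin{proof}
Only finitely many walls separate two points of the ball of radius $D$
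about $1$. Let $M\geq1$ bound the absolute values of the inner products
of their roots.

The image of $\Phi_T$ in $V_T/\mathbb{R}\delta$ is finite. So each
$\beta\in\Phi_T^+$ can be written as $\beta_0+c\delta$, where
$\beta_0=\sum c_t\alpha_t$ belongs to a fixed finite subset of
$\Phi_T^+$. Let $\varepsilon$ be as in Lemma \ref{deltalem}. By Lemma
\ref{basic} b), we have $c\varepsilon>M(1+\hgt(\beta_0))$ for almost all
$\beta$. Fix such a $\beta$, and let $\gamma\in\Phi^+$ be such that
$r_\gamma$ does not normalise $Z_T$. Then
$$B(\gamma,\beta)+\sum_{t\in T}c_tB(\gamma,-\alpha_t)=cB(\gamma,\delta)\leq-c\varepsilon,$$
and hence $B(\gamma,\eta)<-M$ for some $\eta\in E_\beta$.

By Lemma \ref{basic} a), the half-spaces $h(\gamma)$ and $h(-\eta)$ are
nested. The second meets $W_T$ and the first does not, so
$h(\gamma)\cap h(\eta)=\emptyset$. Let $v\in h(\gamma)$ and
$v'\in h(\eta)$. The walls of $v^{-1}\gamma$ and of $v^{-1}\eta$ both
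separate $1$ from $v^{-1}v'$. Since $|B(\gamma,\eta)|>M$, it follows
that $d(v,v')>D$.
\end{proof}

\section{Comparing Coxeter generating sets}\label{sec4}

In this section $S=S_1,S_2,\ldots,S_n$ are arbitrary Coxeter generating
sets of $W$, and $d$ is the word metric of their union. Let $\Phi_j$ be
the root system of $(W,S_j)$, and let $\hPhi=\hPhi^+\sqcup\hPhi^-$ be
the disjoint union of the $\Phi_j$. Each $\beta\in\hPhi$ has a
reflection $r_\beta\in W$ and a half-space $h(\beta)\subseteq W$, taken
in its own system. The symbols $\Phi$, $\Phi_T$, $\Psi$ and $F_m$
continue to refer to $S$.

\begin{definition}
For $\beta\in\hPhi$, we put
$\Gamma(\beta):=\{\gamma\in\Phi^+\mid r_\beta\gamma=-\gamma\}$.
\end{definition}

\noindent
This set has at most $\ell(r_\beta)$ elements. By Lemma \ref{basic} c),
$r_\beta$ is a product of reflections in distinct elements of
$\Gamma(\beta)$. In particular, a given finite subset of $\Phi$ contains
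$\Gamma(\beta)$ for only finitely many $\beta$.

\begin{lemma}\label{nearlem}
For each $D\geq0$ there is $D'\geq D$ with the following property. Let
$\eta\in\Phi$ and $\beta\in\hPhi$. If $h(\eta)$ is at distance at most
$D$ from both $h(\beta)$ and $h(-\beta)$, then it is at distance at most
$D'$ from $h(\gamma)$ for all $\gamma\in\Gamma(\beta)$.
\end{lemma}

\begin{proof}
Let $L$ bound the $S_j$-length of the elements of $S_i$, for all $i,j$.
Let $D_0$ bound the finitely many numbers $d(1,h(\pm\gamma))$, where
$\gamma\in\Gamma(\sigma)$ and $\sigma$ is a simple root of some
$\Phi_j$.

Suppose that $\beta\in\Phi_j$. Since $h(\eta)$ is connected, there is a
$d$-path from $h(\beta)$ to $h(-\beta)$ in its $D$-neighbourhood.
Replace each step by a path of length at most $L$ in the Cayley graph of
$(W,S_j)$. The new path crosses the wall $\pm\beta$. So there is
$v\in W$ with $d(v,h(\eta))\leq D+L$ and $v^{-1}\beta=\pm\sigma$ for a
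simple root $\sigma$ of $\Phi_j$. For $\gamma\in\Gamma(\beta)$, one of
$\pm v^{-1}\gamma$ lies in $\Gamma(\sigma)$, whence
$d(v,h(\gamma))\leq D_0$. We may take $D':=D+L+D_0$.
\end{proof}

\begin{prop}\label{sepprop}
Let $D\geq0$. For almost all $\beta\in\hPhi^+$, there is
$\alpha\in\Phi^+$ with $d(1,h(\alpha))>D$ and
$d(h(-\alpha),h(\beta))>D$.
\end{prop}

\begin{proof}
Let $D'$ be given by Lemma \ref{nearlem}. For almost all $\beta$, the
set $\Gamma(\beta)$ contains a root $\gamma$ to which Corollary
\ref{sepone} applies with the constant $D'$. We obtain
$\alpha\in\Phi^+$ with $d(1,h(\alpha))>D'$ and
$d(h(-\alpha),h(\gamma))>D'$. Now $h(-\alpha)$ meets $h(-\beta)$ in the
point $1$. So Lemma \ref{nearlem} forces $d(h(-\alpha),h(\beta))>D$.
\end{proof}

\section{The cube complex of a finite extension}\label{sec5}

From here on, $(W,S)$ is a Coxeter system and $G$ is a finite extension
of $W$. We choose coset representatives $1=g_1,g_2,\ldots,g_n$, put
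$S_j:=g_jSg_j^{-1}$, and use the notation of Section \ref{sec4}.

\subsection{The construction}

The group $G$ acts by left multiplication on the graph with vertex set
$G$ and edges $\{g,gs\}$, where $s\in S$. The components of this graph
are the cosets $g_jW=Wg_j$. The map $wg_j\mapsto w$ identifies the
$j$-th component with the Cayley graph of $(W,S_j)$, and it identifies
the $G$-translates of the sets $h(\alpha)$, $\alpha\in\Phi$, which lie
in that component with the half-spaces of $(W,S_j)$.

Thus $G$ acts on the Cartesian product of these $n$ Cayley graphs,
permuting the factors. The vertex set of the product is $W^n$, and $W$
acts on it diagonally. Put $o:=(1,\ldots,1)$. Choose a finite connected
subgraph containing $o$ and its images under a finite generating set of
$G$, and let $\Lambda$ be the union of its $G$-translates. Then
$\Lambda$ is connected and has finitely many $W$-orbits of vertices.
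Hence there is a constant $\Delta$ such that
$d(\lambda_i,\lambda_j)\leq\Delta$ for all vertices
$\lambda=(\lambda_1,\ldots,\lambda_n)$ of $\Lambda$ and all $i,j$.

For $\beta\in\Phi_j$, let $H(\beta)$ be the set of vertices $\lambda$ of
$\Lambda$ with $\lambda_j\in h(\beta)$. These sets are permuted by $G$,
and they are non-empty because $Wo\subseteq\Lambda$. They are pairwise
distinct, because each wall separates the ends of some edge of
$\Lambda$, and no other wall separates these two ends.

\begin{definition}
We denote by $C$ the cube complex dual to $(H(\beta))_{\beta\in\hPhi}$.
\end{definition}

\noindent
We regard the vertices of $\Lambda$ as vertices of $C$; thus $o$ is the
orientation $\hPhi^-$. The graph distance from $o$ to a vertex $x$ is
the cardinality of $N(x):=x\cap\hPhi^+$. The definition of an
orientation gives the following two properties.

\begin{itemize}
\item[(C1)] If $\alpha,\beta\in x$, then
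$d(h(\alpha),h(\beta))\leq\Delta$.
\item[(C2)] If $\alpha,\beta\in\Phi$, $\beta\in x$ and
$h(\beta)\subseteq h(\alpha)$, then $\alpha\in x$.
\end{itemize}

\begin{lemma}\label{properlem}
The complex $C$ is locally finite and of finite dimension, and $G$ acts
properly on it.
\end{lemma}

\begin{proof}
If $x$ is a vertex of $C$, then $x\cap\Phi_j$ is a vertex of the
Niblo--Reeves complex of $(W,S_j)$. This embeds the $1$-skeleton of $C$
in that of the product of these $n$ complexes. Moreover, two walls of
$\Phi_j$ which cross in $\Lambda$ cross in $W$. So the first two claims
follow from Theorem \ref{finite} a). The stabiliser of $o$ in $G$ meets
$W$ trivially, so it is finite. As $C$ is connected and locally finite,
the action is proper.
\end{proof}

\begin{lemma}\label{complem}
For each finite set $F\subseteq\Phi^+$ there is a finite set
$F'\subseteq\hPhi^+$ with the following property. If $x$ is a vertex and
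$\beta\in N(x)\setminus F'$, then $h(\beta)\subseteq h(\alpha)$ for some
$\alpha\in(x\cap\Phi^+)\setminus F$.
\end{lemma}

\begin{proof}
Choose $D\geq\Delta$ with $d(1,h(\alpha))\leq D$ for all $\alpha\in F$.
Let $F'$ be the set of exceptions in Proposition \ref{sepprop}. For
$\beta\in N(x)\setminus F'$, the root $\alpha$ given by that proposition
is not in $F$, and $h(\beta)\subseteq h(\alpha)$. By (C1) we have
$-\alpha\notin x$, so $\alpha\in x$.
\end{proof}

\subsection{Depth}

\begin{definition}
Let $T\subseteq S$ and let $x$ be a vertex. We put
$N_T(x):=x\cap\Phi_T^+$ and
$$\dep_T(x):=\min_{w\in W_T}|N_T(w^{-1}x)|.$$
We call $x$ \emph{$T$-reduced} if the minimum is attained at $w=1$.
\end{definition}

\noindent
For $w\in W_T$, the number $|N_T(w^{-1}x)|$ counts the walls of $\Phi_T$
separating $x$ from $wo$. The function $\dep_T$ is $W_T$-invariant. It
vanishes on $Wo$, since $N_T(vo)=\emptyset$ when $v$ is the shortest
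element of $W_Tv$.

\begin{lemma}\label{redlem}
\begin{itemize}
\item[a)] If $x$ is $T$-reduced, then $-\alpha_t\in x$ for all $t\in T$.
\item[b)] If $x$ is $S$-reduced, then it is $T$-reduced for all
$T\subseteq S$, and $N_S(x)\subseteq\Psi$.
\end{itemize}
\end{lemma}

\begin{proof}
The only wall of $\Phi$ separating $o$ from $to$ is $\pm\alpha_t$. So
$\alpha_t\in x$ would give $|N_T(tx)|<|N_T(x)|$. This proves a).

For $w\in W_T$, all walls of $\Phi$ separating $o$ from $wo$ belong to
$\Phi_T$. Hence $|N_T(w^{-1}x)|-|N_T(x)|=|N_S(w^{-1}x)|-|N_S(x)|$, which
gives the first part of b). Finally, let $\beta\in N_S(x)$ and suppose
that $B(\beta,\alpha_s)\geq1$. By a) we have $\beta\neq\alpha_s$, so
$s\notin h(\beta)$. Lemma \ref{basic} a) then yields
$h(\beta)\subseteq h(\alpha_s)$. By (C2) we get $\alpha_s\in x$,
contrary to a).
\end{proof}

\begin{prop}\label{boundprop}
For each $m$ there is $m'$ with the following property. If a vertex $x$
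satisfies $\dep_T(wx)\leq m$ for all $w\in W$ and all affine
$T\subseteq S$, then $x$ is at graph distance at most $m'$ from $Wo$.
\end{prop}

\begin{proof}
After translating by $W$, we may assume that $x$ is $S$-reduced. By
Lemma \ref{redlem} b), we have $N_S(x)\subseteq\Psi$, and
$|N_T(x)|\leq m$ for each affine $T$. Proposition \ref{psiprop} then
bounds $|N_S(x)|$ by a number $k$ independent of $x$. By (C2), the set
$N_S(x)$ contains all roots dominated by its elements, so
$N_S(x)\subseteq F_k$. Lemma \ref{complem}, applied to $F=F_k$, shows
that $N(x)\subseteq F'$. We may take $m':=|F'|$.
\end{proof}

\section{Truncation along an affine subset}\label{sec6}

We keep the notation of Section \ref{sec5}, fix an affine subset
$T\subseteq S$, and put $Z:=Z_T$. We define
\begin{align*}
\cP&:=\{\beta\in\hPhi\mid r_\beta\text{ normalises, but does not centralise, }Z\},\\
\cQ&:=\{\beta\in\hPhi\mid r_\beta\text{ centralises }Z\}.
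\end{align*}
Both sets are $W_T$-invariant unions of walls, and $\Phi_T\subseteq\cP$.

\subsection{The walls at a deep vertex}

\begin{lemma}\label{crosslem}
Let $\beta\in\cP$. Then $h(\beta)$ meets $W_T$, and the wall $\pm\beta$
crosses every wall of $\cQ$.
\end{lemma}

\begin{proof}
Put $\rho:=r_\beta$, choose $z\in Z$ not commuting with $\rho$, and put
$u:=(\rho z\rho z^{-1})^2$. This is a non-trivial square in $Z$, and
$\rho u\rho=u^{-1}$.

We claim that each orbit $\langle u\rangle w$ in $W$ meets both
$h(\beta)$ and $h(-\beta)$. Otherwise we may assume that
$u^kw\in h(\beta)$ for all $k\in\mathbb{Z}$. Then
$u^k\rho w=\rho u^{-k}w\in h(-\beta)$ for all $k$. So all the walls
$\pm u^k\beta$ separate $w$ from $\rho w$. This is impossible, as their
reflections $u^{2k}\rho$ are pairwise distinct.

The case $w=1$ gives the first assertion. Let now $\gamma\in\cQ$. Each
element of $Z$ maps $\gamma$ to $\pm\gamma$, so $u\gamma=\gamma$. Hence
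$H(\gamma)$ and $H(-\gamma)$ are non-empty and $u$-invariant. By the
claim, each of them meets both $H(\beta)$ and $H(-\beta)$.
\end{proof}

\begin{prop}\label{deepprop}
There is $m_0$ such that, if $\dep_T(x)>m_0$, then every wall adjacent
to $x$ lies in $\cP\cup\cQ$.
\end{prop}

\begin{proof}
Let $D'$ be given by Lemma \ref{nearlem} for $D=\Delta$. Let $m_0$ be
the number of exceptions in Proposition \ref{farprop} for the constant
$D'$. Suppose that $\dep_T(x)>m_0$. After translating by $W_T$, we may
assume that $x$ is $T$-reduced. Then $N_T(x)$ contains a root $\beta$
which is not an exception, and $E_\beta\subseteq x$ by Lemma
\ref{redlem} a).

Let $x'$ be a vertex which differs from $x$ only in the wall $\pm\mu$.
If $\mu\in\Phi_T$, then $\mu\in\cP$. Otherwise $E_\beta\subseteq x'$ as
well. Let $\eta\in E_\beta$. Applying (C1) to $x$ and to $x'$, we see
that $h(\eta)$ is at distance at most $\Delta$ from both $h(\mu)$ and
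$h(-\mu)$. By Lemma \ref{nearlem}, it is at distance at most $D'$ from
$h(\gamma)$ for each $\gamma\in\Gamma(\mu)$. By Proposition
\ref{farprop}, all these reflections $r_\gamma$ normalise $Z$. Since
$r_\mu$ is a product of them, $\mu\in\cP\cup\cQ$.
\end{proof}

\subsection{The distance to a flat}

Let $C_T$ be the cube complex dual to $(H(\beta))_{\beta\in\cP}$. It has
finite dimension. The map $x\mapsto x\cap\cP$ extends to a
$W_T$-equivariant map $\varphi\colon C\to C_T$, which on each cube
forgets the coordinates of the walls outside $\cP$. In particular,
$\varphi$ is $1$-Lipschitz for the CAT(0) metrics.

\begin{lemma}\label{philem}
Let $Y$ be a set of vertices of $C$. Then $\dep_T$ is bounded on $Y$ if
and only if $\varphi(Y)$ lies in a bounded neighbourhood of
$\varphi(W_To)$.
\end{lemma}

\begin{proof}
Since $\Phi_T\subseteq\cP$, the number $\dep_T(x)$ is at most the graph
distance from $\varphi(x)$ to $\varphi(W_To)$.

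Conversely, let $\dep_T(x)\leq m$. We may assume that $x$ is
$T$-reduced. If $\beta\in N_T(x)$ dominates $\alpha\in\Phi^+$, then
$h(\alpha)$ meets $W_T$, and so $\alpha\in N_T(x)$ by (C2). Hence
$N_T(x)\subseteq F_m$. Let $F'$ be given by Lemma \ref{complem} for
$F=F_m$, and suppose that some $\beta\in N(x)\cap\cP$ is not in $F'$.
Then $h(\beta)\subseteq h(\alpha)$ for some
$\alpha\in N_S(x)\setminus F_m$. By Lemma \ref{crosslem}, $h(\alpha)$
meets $W_T$. So $\alpha\in N_T(x)\subseteq F_m$, a contradiction. Thus
$\varphi(x)$ is at graph distance at most $|F'|$ from $\varphi(o)$.
\end{proof}

\noindent
The action of $Z$ on $C_T$ is metrically proper, since $\ell(z)$ walls
of $\Phi_T$ separate $o$ from $zo$. Automorphisms of a CAT(0) cube
complex of finite dimension are semi-simple \cite{Br}. By the Flat Torus
Theorem \cite[II.7.1]{BH}, a free abelian group of finite rank acting
properly by semi-simple isometries on a CAT(0) space preserves a flat on
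which it acts cocompactly. Let $\mathbb{E}\subseteq C_T$ be such a flat
for $Z$.

\begin{definition}
For $p\in C$, let $f_T(p)$ be the CAT(0) distance from $\varphi(p)$ to
$\mathbb{E}$.
\end{definition}

\noindent
The function $f_T$ is $1$-Lipschitz. As $\mathbb{E}$ is at finite
Hausdorff distance from $\varphi(W_To)$, Lemma \ref{philem} can be
restated as follows.

\begin{cor}\label{fcor}
On any set of vertices, $f_T$ is bounded if and only if $\dep_T$ is.
\end{cor}

\begin{prop}\label{convexprop}
There is $L_T$ such that $K_T:=\{p\in C\mid f_T(p)\leq L_T\}$ is convex
and contains $Wo$.
\end{prop}

\begin{proof}
Let $m_0$ be as in Proposition \ref{deepprop} and put
$\kappa:=\sqrt{\dim C}$. By Corollary \ref{fcor}, we can choose $L_T$
such that $f_T(x)<L_T-\kappa$ for all vertices $x$ with
$\dep_T(x)\leq m_0$. Then $Wo\subseteq K_T$.

Let $p\in C$ satisfy $f_T(p)\geq L_T$. We show that $f_T$ is convex near
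$p$. Let $x$ be a vertex of the smallest cube containing $p$. Then
$f_T(x)\geq L_T-\kappa$, so $\dep_T(x)>m_0$. By Proposition
\ref{deepprop}, the set $\cH$ of walls adjacent to $x$ is the disjoint
union of a set $\cH_1$ of walls of $\cP$ and a set $\cH_2$ of walls of
$\cQ$. Every cube containing $p$ contains $x$, so $\St(x,\cH)$ is a
convex neighbourhood of $p$. By Lemma \ref{crosslem} and Theorem
\ref{dual},
$$\St(x,\cH)=\St(x,\cH_1)\times\St(x,\cH_2).$$
The walls of $\cH_1$ are adjacent to $\varphi(x)$, and the crossing
relation on them is the same for $C$ and $C_T$. Hence $\varphi$ maps
$\St(x,\cH_1)$ isomorphically onto the convex subcomplex
$\St(\varphi(x),\cH_1)$ of $C_T$. On $\St(x,\cH)$, the map $\varphi$ is
therefore the projection to the first factor followed by an isometric
embedding. Since the distance to the convex set $\mathbb{E}$ is a convex
function on $C_T$, it follows that $f_T$ is convex on $\St(x,\cH)$.

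Consequently, $\max(f_T,L_T)$ is convex near each point where
$f_T\geq L_T$. Near all other points it is constant. Its restriction to
any geodesic is thus locally convex, and hence convex. So its sublevel
set $K_T$ is convex.
\end{proof}

\section{Proof of the main results}\label{sec7}

\subsection*{Proof of Theorem \ref{thm2}}

Let $C$ be the complex of Section \ref{sec5}. By Lemma \ref{properlem},
it is a proper CAT(0) space on which $G$ acts properly. Let $K$ be the
intersection of the sets $wK_T$, where $w\in W$ and $T$ runs over the
affine subsets of $S$; if there are none, let $K:=C$. By Proposition
\ref{convexprop}, the set $K$ is closed and convex, and it contains
$Wo$.

Let $p\in K$ and let $x$ be a vertex of a cube containing $p$. Then
$f_T(wx)\leq L_T+\sqrt{\dim C}$ for all $w\in W$ and all affine $T$. By
Corollary \ref{fcor}, the numbers $\dep_T(wx)$ are bounded independently
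of $p$, $w$ and $T$. Proposition \ref{boundprop} now shows that $K$ lies
in a bounded neighbourhood of $Wo$.

Since $W$ has finite index in $G$, the orbit $Go$ lies in the closed
$R$-neighbourhood of $K$ for some $R$. This neighbourhood is convex, so
it contains the closed convex hull $X$ of $Go$. Hence $X$ is a closed,
convex and $G$-invariant subspace of $C$ which lies in a bounded
neighbourhood of $Go$. It is a proper CAT(0) space on which $G$ acts
geometrically. \qed

\subsection*{Proof of Theorem \ref{thm1}}

Take $G=W$ in the preceding proof. Then $n=1$, the vertex set of
$\Lambda$ is $W$, and $C$ is the Niblo--Reeves complex. \qed

\subsection*{Proof of Corollary \ref{nielsen}}

Write $W=W_0\times W_1$, where $W_0$ is the product of the finite
irreducible factors of $(W,S)$ and $W_1$ is the product of the infinite
ones. The smallest parabolic subgroup containing a finite normal
subgroup is finite and normal, so it is a product of finite irreducible
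factors. Hence $W_0$ is the largest finite normal subgroup of $W$, and
its image $I$ in $\Inn(W)$ is a finite normal subgroup of $A$.

The centre of $W_1$ is trivial, so $\Inn(W)/I\cong W_1$. Thus $A/I$ is a
finite extension of the Coxeter group $W_1$. By Theorem \ref{thm2}, it
acts geometrically on a proper CAT(0) space $X$, and so does $A$. The
homomorphism $W\to\Inn(W)\leq A$ has finite kernel and its image has
finite index, so the induced action of $W$ on $X$ is geometric too.
Finally, $a\in A$ conjugates the inner automorphism defined by $w$ to
the one defined by $a(w)$. This is the required identity. \qed

\end{document}
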